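\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Ob}{\mathbb{O}}
\newcommand{\Ub}{\mathbb{U}}
\newcommand{\Hb}{\mathbb{H}}
\newcommand{\Kb}{\mathbb{K}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\e}{\varepsilon}
\newcommand{\ubar}{\bar{u}}
\newcommand{\wbar}{\bar{w}}
\newcommand{\ib}{\mathbf{i}}
\newcommand{\kb}{\mathbf{k}}
\newcommand{\RFR}{\mathbb{R}\mathsf{FR}}
\newcommand{\tn}[1]{{|\!|\!|#1|\!|\!|}}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\dcl}{dcl}

\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}
\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\ind{\mathop{\mathpalette\Ind{}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
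\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{Simple Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Krivine--Maurey theorem from stable theories to simple ones. In a model of a simple Banach theory, every infinite-dimensional subspace contains almost isometric copies of some $\ell^q$, and every formula is oscillation stable. The second conclusion answers a question that Hanson asked about stable theories, and it fails for NSOP$_1$ theories. We also give an equivalent norm on $\ell^2$ whose theory, in the pure language of Banach spaces, is simple and unstable and interprets no infinite discrete structure.
\end{abstract}

\maketitle

\section*{Introduction}

Strictly simple (that is, simple but unstable) theories are hard to come by in analysis. Randomizing a theory with the independence property produces TP$_2$ \cite{RandVar}, and so does adding a generic subset to a Hilbert space \cite{BHV}. Hanson \cite{Simple} obtained a strictly simple continuous theory that interprets no infinite discrete structure by putting a generic Lipschitz relation on $\Rb$-forests. That example has no linear structure, so it leaves open what happens in the setting from which continuous model theory grew.

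\begin{quest}\label{quest:main}
Is there a Banach space whose theory is strictly simple? What does simplicity say about the geometry of a Banach space?
\end{quest}

For stability the second question has a celebrated answer. Extending a theorem of Aldous \cite{Aldous}, Krivine and Maurey \cite{KM} proved that if $\|x+y\|$ satisfies the double limit condition in $X$, as it does when $X$ has a stable theory, then every infinite-dimensional subspace of $X$ contains almost isometric copies of some $\ell^q$. Some hypothesis is needed, since Tsirelson's space contains no $\ell^q$ even isomorphically \cite{Tsirelson}. Later model-theoretic work in this direction, such as that of Iovino \cite{Iovino} and of Shelah and Usvyatsov \cite{SU}, rests on definability or stationarity of types, and both fail in a strictly simple theory.

A function on the unit sphere of $X$ is \emph{oscillation stable} if, for each $\e>0$, every infinite-dimensional subspace of $X$ has an infinite-dimensional subspace on whose unit sphere the function varies by at most $\e$. Odell and Schlumprecht \cite{OS} showed that even $\ell^2$ carries Lipschitz functions, and indeed equivalent norms, that are not oscillation stable. Hanson asked whether stability rules this out for arbitrary formulas.

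\begin{quest}[{\cite[Sec.~6]{CatCon}}]\label{quest:osc}
In a model of a stable Banach theory, must every formula in one variable be oscillation stable?
\end{quest}

We answer both questions. Our main result, Theorem~\ref{thm:main}, says that every infinite-dimensional subspace of a separable model of a countable simple Banach theory contains a sequence whose $\ell^q$-normalized linear combinations converge uniformly to a single stationary type. It follows that \emph{in any model of a simple Banach theory, every infinite-dimensional subspace contains almost isometric copies of some $\ell^q$, and every formula is oscillation stable} (Corollary~\ref{cor:main}).

The reason is that the randomness allowed by a simple theory does not survive taking long sums. In Section~\ref{sec:flat} we show that a sum of many small independent vectors has an almost stationary type, with a bound that is uniform in the parameters. This is in the spirit of Ben Yaacov's theorem on randomizations \cite{RandVar}. In Section~\ref{sec:KM} we prove the main theorem. The use of minimal cones and approximate eigenvectors comes from \cite{KM} and \cite{Krivine}. The original proof also needs convolution of types to be commutative and separately continuous, and it ends with a Baire category argument that depends on this. Neither property is available to us, and we use their asymptotic versions for long sums instead.

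In Section~\ref{sec:example} we construct \emph{an equivalent norm on $\ell^2$ whose theory is strictly simple and interprets no infinite discrete structure} (Theorem~\ref{thm:example}). To our knowledge, no Banach space with a strictly simple theory was previously known. Finally, in Section~\ref{sec:beyond} we note that simplicity cannot be weakened to NSOP$_1$ in Corollary~\ref{cor:main}, and we ask some questions.

\subsection*{Notation}

Scalars are real. A \emph{Banach theory} is a complete continuous theory, possibly many-sorted, with a distinguished Banach space, presented as usual by one sort for each ball of integer radius. Adding imaginary sorts preserves simplicity, so our results apply to any Banach space interpretable in a simple theory.

We do not distinguish formulas from definable predicates. A formula in a vector variable $x$ is a function on the whole space that restricts to a formula on each ball. Any formula on a ball extends to one of these by radial retraction. The parameter variable $z$ is always a finite tuple from bounded sorts. We write $\Ob$ for the monster model and $\|(a,c)\|_q$ for $(|a|^q+|c|^q)^{1/q}$.

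We use the standard theory of forking in simple theories, for which see \cite[Ch.~7]{TZ} and, in a setting that includes continuous logic, \cite{CATs,Thick}. Besides symmetry, transitivity, extension, and the fact that a type finitely satisfiable in a model does not fork over that model, we need the following.

\begin{fact}\label{fact:simple}
A theory is simple if and only if there is a cardinal $\kappa$ such that every type in finitely many variables over a model does not divide over some subset of size at most $\kappa$. If $T$ is simple, then it does not have TP$_2$, and the following hold.
\begin{enumerate}
\item\label{f:local} For any finite tuple $z$ and any sequence of tuples $(c^j)_{j<|T|^+}$, there is a $j$ with $z\ind_{c^{<j}}c^j$.
\item\label{f:chain} If $(e_u)_{u<\omega}$ is $A$-indiscernible and $z\ind_A e_0$, then there is a $z'\ind_A(e_u)_{u<\omega}$ with $z'e_u\equiv_A ze_0$ for all $u$.
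\item\label{f:ind} If $e_1,\dots,e_m$ are independent over a model $M$, and $z_1,\dots,z_m$ have the same type over $M$ and satisfy $z_i\ind_M e_i$, then there is a $z$ with $ze_i\equiv_M z_ie_i$ for all $i$.
\end{enumerate}
\end{fact}

\section{Long sums are almost stationary}\label{sec:flat}

\subsection{Hamming cubes}

This subsection uses no linear structure. We give $\{0,1\}^n$ the normalized Hamming metric $h$, and we write $\bar\nu$ for the vertex opposite to $\nu$. A \emph{modulus} is a continuous non-decreasing function $\mu:[0,1]\to[0,\infty)$ with $\mu(0)=0$.

\begin{defn}
A \emph{$\mu$-cube of dimension $n$} is a function $e$ from $\{0,1\}^n$ to a sort of $\Ob$ such that $d(e(\nu),e(\nu'))\le\mu(h(\nu,\nu'))$ for all $\nu$ and $\nu'$. Given a formula $\varphi(x,z)$ and $r<s$, the cubes $e^0,\dots,e^{m-1}$ are \emph{$(\varphi,r,s)$-shattered} if for all vertices $\nu_0,\dots,\nu_{m-1}$ there is a $z$ such that
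\[
\varphi(e^j(\nu_j),z)\le r\quad\text{and}\quad\varphi(e^j(\bar\nu_j),z)\ge s\qquad\text{for all }j<m.
\]
\end{defn}

\begin{prop}\label{prop:cubes}
Let $T$ be simple. Fix a formula $\varphi(x,z)$ with $x$ in a bounded sort, numbers $r<s$, and a modulus $\mu$. There are $m$ and $n_0$ such that no $m$ $\mu$-cubes of a common dimension $n\ge n_0$ are $(\varphi,r,s)$-shattered.
\end{prop}

\begin{proof}
Suppose not. We may add any parameters of $\varphi$ to the language. Let $\Omega=\{0,1\}^\omega$ with the coin-tossing measure $\Pb$, and call a continuous function $\Omega\to\{0,1\}$ a \emph{bit}. Fix a fair bit $\alpha_0$. We first find a tuple $z$ and elements $c^j(\alpha)$, for $j<|T|^+$ and $\alpha$ a bit, with the following properties.
\begin{enumerate}
\item[(a)] Given distinct $j_1,\dots,j_m$, the type of $c^{j_1}(\bar\alpha_1)\dots c^{j_m}(\bar\alpha_m)$, where each $\bar\alpha_i$ is a finite tuple of bits, depends only on the $m$ distributions of the tuples $\bar\alpha_i$.
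\item[(b)] $d(c^j(\alpha),c^j(\beta))\le\mu(\Pb[\alpha\ne\beta])$.
\item[(c)] $\varphi(c^j(\alpha_0),z)\le r$ and $\varphi(c^j(1-\alpha_0),z)\ge s$ for all $j$.
\end{enumerate}

These are closed conditions, so it is enough to satisfy finitely many of them to within a given $\e>0$. Only finitely many indices $j$ are then involved. Take shattered cubes $e^j$ for these indices, of a large dimension $n$. Choose independent random points $w_{j,i}\in\Omega$ for $i<n$, and put
\[
c^j(\alpha)=e^j(\alpha(w_{j,0}),\dots,\alpha(w_{j,n-1})).
\]
There is always a $z$ satisfying (c). By the law of large numbers, each instance of (b) holds to within $\e$ with probability tending to $1$ as $n\to\infty$.

An instance of (a) says that a formula takes the same value on two tuples, and here these two values are identically distributed random variables. Each is a bounded function of the $n$ independent variables $(w_{j,i})_j$, for $i<n$. It is uniformly continuous for the normalized Hamming metric, with a modulus that does not depend on $n$. Such a function is uniformly approximated by Lipschitz functions with constants independent of $n$, so by the bounded differences inequality \cite{McDiarmid} it is within $\e/2$ of its mean with probability tending to $1$. Thus for large $n$ some outcome satisfies all of the chosen conditions.

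By Fact~\ref{fact:simple}(\ref{f:local}) there is a $j$ with $z\ind_A c^j$, where $A=c^{<j}$. Write $c$ for $c^j$. By (a), $\tp(c(\bar\alpha)/A)$ depends only on the distribution of $\bar\alpha$. Call a pair of bits $(\beta,\beta')$ \emph{separated} if there is a $z'\ind_A c(\beta)c(\beta')$ with $\varphi(c(\beta),z')\le r$ and $\varphi(c(\beta'),z')\ge s$. For fair bits, this depends only on $\Pb[\beta\ne\beta']$, since that number determines their joint distribution. We show by induction on $L$ that fair bits with $\Pb[\beta\ne\beta']=2^{-L}$ are separated. The case $L=0$ is (c).

Assume the statement for $L$. Take a clopen set $D$ of measure $2^{-L}$ and fair bits $\zeta,\zeta_0,\zeta_1,\dots$, all independent. Define
\[
(\beta_u,\beta_u')=\begin{cases}(\zeta_u,1-\zeta_u)&\text{on }D,\\(\zeta,\zeta)&\text{off }D.\end{cases}
\]
The sequence $(c(\beta_u)c(\beta'_u))_{u<\omega}$ is $A$-indiscernible, and $(\beta_0,\beta_0')$ is separated. By Fact~\ref{fact:simple}(\ref{f:chain}), a single $z'$, independent from the whole sequence over $A$, witnesses that every $(\beta_u,\beta'_u)$ is separated. The same $z'$ then shows that $(\beta_0,\beta'_1)$ is separated. These are fair bits that differ with probability $2^{-L-1}$, which completes the induction.

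For large $L$ this contradicts (b) and the uniform continuity of $\varphi$.
\end{proof}

\subsection{Convolution}

From here to the end of Section~\ref{sec:KM}, we fix a simple Banach theory $T$, a model $M$, and an infinite-dimensional subspace $Y$ of the Banach space of $M$. A formula $\varphi(x,z)$ may have parameters from $M$. We use $\psi(x)$ for formulas with parameters anywhere in $\Ob$.

Every ultrafilter on a bounded subset of $Y$ has a limit type $\sigma(x)$ over $\Ob$. Let $\Sc$ be the set of these types. We write $\psi(\sigma)$ or $\lim_{y\to\sigma}\psi(y)$ for the value of $\psi$ at $\sigma$. This gives a meaning to $\|\sigma\|$ and to $a\sigma$ for $a\in\Rb$. The types in $\Sc$ of norm at most $R$ form a compact set, namely the closure of the ball of radius $R$ in $Y$.

\begin{defn}
The \emph{convolution} of $\sigma,\tau\in\Sc$ is the type $\sigma*\tau\in\Sc$ given by
\[
\psi(\sigma*\tau)=\lim_{y\to\sigma}\lim_{y'\to\tau}\psi(y+y').
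\]
We write $\sigma^{*n}$ for the convolution of $n$ copies of $\sigma$.
\end{defn}

If $\eta$ realizes $\tau$ over $M$ and the parameters of $\psi$, then $\psi(\sigma*\tau)=\psi(\sigma+\eta)$. So $\sigma*\tau$ does not depend on the choice of ultrafilters, and it is continuous in $\sigma$ on bounded sets. Convolution is associative, and $a(\sigma*\tau)=a\sigma*a\tau$.

A \emph{Morley sequence} of $\pi\in\Sc$ over a small set $A\supseteq M$ is a linearly ordered family $(b_t)$ in which each $b_t$ realizes $\pi$ over $A$ and the later terms. It is indiscernible over $A$ and independent over $M$. For $t_1<\dots<t_m$, the vector $\sum a_ib_{t_i}$ realizes $a_1\pi*\dots*a_m\pi$ over $A$.

Let $\partial(\sigma,\tau)$ be the supremum of $|\psi(\sigma)-\psi(\tau)|$ over all $1$-Lipschitz formulas $\psi$.

\begin{lem}\label{lem:metric}\
\begin{enumerate}
\item $\partial(a\sigma,a\tau)\le|a|\,\partial(\sigma,\tau)$ and $\partial(a\sigma,a'\sigma)\le|a-a'|\,\|\sigma\|$.
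\item $\partial(\sigma*\tau,\sigma'*\tau')\le\partial(\sigma,\sigma')+\partial(\tau,\tau')$.
\item If $(\sigma_k)$ and $(\tau_k)$ are bounded and $\partial(\sigma_k,\tau_k)\to0$, then $\psi(\sigma_k)-\psi(\tau_k)\to0$ for every $\psi$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is immediate. For (2), translates of a $1$-Lipschitz formula are $1$-Lipschitz. Use $\psi(\sigma*\tau)=\psi(\sigma+\eta)$ to change the left factor and $\psi(\sigma*\tau)=\lim_{y\to\sigma}\psi(y+\tau)$ to change the right one. For (3), on a ball $B$ the formula $\psi$ is the uniform limit, as $L\to\infty$, of the Lipschitz formulas $\inf_{y\in B}(\psi(y)+L\|x-y\|)$.
\end{proof}

\subsection{Asymptotic stationarity}

\begin{defn}
For $\sigma\in\Sc$ and a formula $\varphi(x,z)$, let $\Delta_\varphi(\sigma)$ be the supremum of $|\varphi(\xi,z)-\varphi(\xi',z)|$ over all $z$ and all realizations $\xi,\xi'$ of $\sigma|M$ with $\xi\ind_M z$ and $\xi'\ind_M z$.

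A \emph{family} is a norm-bounded indexed set $(\tau_k)_{k\in I}$ in $\Sc$ together with an ultrafilter on $I$, along which all limits are taken. Sequences are given a fixed non-principal ultrafilter. A family is \emph{asymptotically stationary} if $\lim_k\Delta_\varphi(\tau_k)=0$ for every $\varphi$.
\end{defn}

Note that $\Delta_\varphi(\sigma)$ depends only on $\sigma|M$, and that it vanishes for all $\varphi$ exactly when $\sigma|M$ is stationary.

\begin{prop}\label{prop:flat}
Let $\gamma>0$, let $n_k\to\infty$, and let $\pi_k\in\Sc$ satisfy $\|\pi_k^{*m}\|\le2(m/n_k)^\gamma$ for $1\le m\le n_k$. Then the sequence $(\pi_k^{*n_k})$ is asymptotically stationary.
\end{prop}

\begin{proof}
Otherwise there are $\varphi$ and $r<s$ such that, for infinitely many $k$, there are a tuple $z$ and realizations $\xi,\xi'$ of $\pi_k^{*n_k}|M$, each independent from $z$ over $M$, with $\varphi(\xi,z)\le r$ and $\varphi(\xi',z)\ge s$. Fix such a $k$ and any $m$. Take a Morley sequence $(b_{j,i,l})$ of $\pi_k$ over $M$, indexed by $m\times n_k\times2$ in the lexicographic order, and put
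\[
e^j(\nu)=\sum_{i<n_k}b_{j,i,\nu(i)}\qquad\text{for }\nu\in\{0,1\}^{n_k}.
\]
If $\nu$ and $\nu'$ differ in $l$ places, then $e^j(\nu)-e^j(\nu')$ is a difference of two realizations of $\pi_k^{*l}|M$. So each $e^j$ is a $\mu$-cube in the ball of radius $2$, where $\mu(t)=4t^\gamma$.

For any vertices $\nu_0,\dots,\nu_{m-1}$, the $2m$ vectors $e^j(\nu_j)$ and $e^j(\bar\nu_j)$ are sums over disjoint parts of the Morley sequence. They are therefore independent realizations of $\pi_k^{*n_k}|M$. By Fact~\ref{fact:simple}(\ref{f:ind}) there is a $z'$ with $z'e^j(\nu_j)\equiv_M z\xi$ and $z'e^j(\bar\nu_j)\equiv_M z\xi'$ for all $j$. Thus the cubes are $(\varphi,r,s)$-shattered, contradicting Proposition~\ref{prop:cubes}.
\end{proof}

In the next two lemmas, $\varphi^+(x;y,z)$ is the formula $\varphi(x+y,z)$, with $y$ regarded as a parameter in a ball whose radius depends only on the number of types involved and a bound on their norms.

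\begin{lem}\label{lem:replace}
Let $\sigma_1,\dots,\sigma_m\in\Sc$. If $\xi_1,\dots,\xi_m,z$ are independent over $M$ and each $\xi_i$ realizes $\sigma_i|M$, then
\[
|\varphi(\xi_1+\dots+\xi_m,z)-\varphi(\sigma_1*\dots*\sigma_m,z)|\le\sum_{i=1}^m\Delta_{\varphi^+}(\sigma_i).
\]
\end{lem}

\begin{proof}
Let $R$ bound the norms of the $\sigma_i$, and let the parameter $y$ of $\varphi^+$ range over a ball of radius at least $mR$. We show by downward induction on $j$ that for all $y\in Y$ with $\|y\|\le(j-1)R$,
\[
|\varphi(y+\xi_j+\dots+\xi_m,z)-\varphi(y+\sigma_j*\dots*\sigma_m,z)|\le\sum_{i\ge j}\Delta_{\varphi^+}(\sigma_i).
\]
For $j=m+1$ there is nothing to prove. Let $j\le m$ and $\eta=\sum_{i>j}\xi_i$. Both $\tp(\xi_j/M\eta z)$ and $\sigma_j|M\eta z$ are non-forking extensions of $\sigma_j|M$. So $\varphi(y+\xi_j+\eta,z)$ is within $\Delta_{\varphi^+}(\sigma_j)$ of
\[
\varphi(y+\sigma_j+\eta,z)=\lim_{y'\to\sigma_j}\varphi(y+y'+\eta,z).
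\]
Apply the induction hypothesis to $y+y'$ and pass to the limit.
\end{proof}

\begin{lem}\label{lem:calculus}\
\begin{enumerate}
\item\label{c:comm} Let $(\tau^1_k),\dots,(\tau^m_k)$ be asymptotically stationary families with the same index ultrafilter. Then $(a\tau^1_k)$ and $(\tau^1_k*\dots*\tau^m_k)$ are asymptotically stationary, and $\lim_k(\tau^1_k*\dots*\tau^m_k)$ does not depend on the order of the factors.
\item\label{c:cont} If $(\tau_k)$ is asymptotically stationary and $(\rho_l)$ is any family, then
\[
\lim_k\lim_l\,(\tau_k*\rho_l)=(\lim_k\tau_k)*(\lim_l\rho_l).
\]
\end{enumerate}
\end{lem}

\begin{proof}
For (\ref{c:comm}), the statement about scalars follows by considering $\varphi(ax,z)$. Suppose that $\xi$ realizes $(\tau^1_k*\dots*\tau^m_k)|M$ and $\xi\ind_M z$. Then $\xi=\sum\xi_i$ for some independent realizations $\xi_i$ of the types $\tau^i_k|M$. By extension we may choose them independent from $z$ over $M\xi$, and hence over $M$. So Lemma~\ref{lem:replace} gives
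\[
\Delta_\varphi(\tau^1_k*\dots*\tau^m_k)\le2\sum_i\Delta_{\varphi^+}(\tau^i_k).
\]
The hypothesis of Lemma~\ref{lem:replace} is symmetric in the $\xi_i$. Hence reordering the factors changes the value of $\varphi(x,z)$ by at most $2\sum_i\Delta_{\varphi^+}(\tau^i_k)$, which tends to $0$.

For (\ref{c:cont}), let $\rho=\lim_l\rho_l$, fix $\varphi$ and $z$, and let $\xi_k$ realize $\tau_k|Mz$. Let $\rho'$ be $\rho$ or one of the $\rho_l$, and let $\eta$ realize $\rho'|Mz\xi_k$. Then $\xi_k\ind_M\eta z$. So $\varphi(\xi_k+\rho',z)=\varphi(\xi_k+\eta,z)$ is within $\Delta_{\varphi^+}(\tau_k)$ of $\varphi(\tau_k+\eta,z)=\varphi(\tau_k*\rho',z)$. Since $\lim_l\varphi(\xi_k+\rho_l,z)=\varphi(\xi_k+\rho,z)$, we get
\[
|\lim_l\varphi(\tau_k*\rho_l,z)-\varphi(\tau_k*\rho,z)|\le2\Delta_{\varphi^+}(\tau_k).
\]
Now take the limit in $k$, using continuity of convolution in the left factor.
\end{proof}

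\section{Krivine--Maurey without stability}\label{sec:KM}

\subsection{Cones}

\begin{defn}
A \emph{cone} is a subset of $\Sc$ that contains a type of non-zero norm and is closed under scalar multiples, convolution, and limits of families.
\end{defn}

\begin{lem}\label{lem:cone}
There is a minimal cone $\Cc$ such that $\|\sigma*\tau\|\ge\|\sigma\|$ for all $\sigma,\tau\in\Cc$.
\end{lem}

\begin{proof}
Let $\Bc$ be the set of $\tau\in\Sc$ with $\|y+\tau\|\ge\|y\|$ for all $y\in Y$. It is closed under scalar multiples and limits. If $\sigma,\tau\in\Bc$ and $y\in Y$, then
\[
\|y+\sigma*\tau\|=\lim_{y'\to\sigma}\|y+y'+\tau\|\ge\lim_{y'\to\sigma}\|y+y'\|=\|y+\sigma\|\ge\|y\|.
\]
So $\Bc$ is closed under convolution, and taking $y=0$ gives the required inequality.

Given a finite $F\subseteq Y$, choose a norming functional for each element of $F$ and a unit vector $y'\in Y$ killed by all of them. Then $\|y+y'\|\ge\|y\|$ for $y\in F$. By compactness $\Bc$ contains a type of norm $1$, so it is a cone. The types of norm $1$ in a cone form a non-empty compact set, so Zorn's lemma gives a minimal cone inside $\Bc$.
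\end{proof}

We fix such a cone $\Cc$ for the rest of the section.

\subsection{Approximate eigenvectors}

\begin{lem}\label{lem:no-c0}
The Banach space of $\Ob$ does not contain the spaces $\ell^\infty_n$, for $n<\omega$, with uniformly bounded distortion.
\end{lem}

\begin{proof}
If it did, then by James's blocking argument \cite{James} (see also \cite{MS}) it would contain them almost isometrically, and by saturation isometrically. In $\ell^\infty(n\times n)$, let $b_{ij}$ be $\frac32$ at $(i,j)$, $-\frac32$ on the rest of row $i$, and $0$ elsewhere. Then $\|b_{ij}-b_{ij'}\|=3$ for $j\ne j'$. On the other hand, for any $f:n\to n$, the vector $\frac13\sum_ib_{if(i)}$ is at distance $1$ from every $b_{if(i)}$. So the condition $\|x-z\|\le1$ witnesses TP$_2$.
\end{proof}

The next lemma is a form of Krivine's theorem \cite{Krivine}. The operators in its proof are those of Lemberg \cite{Lemberg}, and the first step is due to Brunel and Sucheston \cite{BS}. We need closeness of complete types and not only of norms, so we give the argument in full.

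\begin{lem}\label{lem:eigen}
There are $q\in[1,\infty)$ and an asymptotically stationary sequence $(\tau_k)$ in $\Cc$ such that $\|\tau_k\|\to1$ and
\[
\partial(a\tau_k*c\tau_k,\ \|(a,c)\|_q\,\tau_k)\to0\qquad\text{for all }a,c\ge0.
\]
\end{lem}

\begin{proof}
\emph{Step 1: an unconditional sequence.} Take $\sigma\in\Cc$ with $\|\sigma\|>0$ and put $\pi=\sigma*(-\sigma)$, so that $\|\pi\|>0$. Let $E$ be the space of finitely supported functions $(0,1)\to\Rb$, with basis $(e_t)$. For $v=\sum_{i=1}^m a_ie_{t_i}$ with $t_1<\dots<t_m$, put
\[
[v]=a_1\pi*\dots*a_m\pi\in\Cc\quad\text{and}\quad\|v\|=\|[v]\|.
\]
Realizing a Morley sequence of $\pi$ shows that this is a seminorm and that $\partial([v],[v'])\le\|v-v'\|$.

Deleting a coefficient of $v$ does not increase $\|v\|$. To see this, realize $[v]$ over $M$ using a Morley sequence $(b_t)$ of $\sigma$ with a dense index order, so that the term to be deleted is $a(b_t-b_{t'})$. By indiscernibility we may replace $(t,t')$ by $(t_j,t_{j+1})$ for any $j<N$, where $t_0<\dots<t_N$ lie in the interval $[t,t']$. Averaging over $j$ turns the term into $\frac aN(b_{t_0}-b_{t_N})$, which tends to $0$ as $N\to\infty$.

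By convexity, multiplying the coefficients of $v$ by numbers in $[0,1]$ does not increase $\|v\|$ either. Hence
\begin{equation}\label{eq:unc}
|v'|\le|v|\text{ pointwise}\quad\Longrightarrow\quad\|v'\|\le2\|v\|.
\end{equation}

\emph{Step 2: the exponent.} Let $\lambda(m)=\|\pi^{*m}\|$. This is positive and non-decreasing, and $\lambda(nm)\le n\lambda(m)$. Put
\[
\gamma=\limsup_{m\to\infty}\frac{\log\lambda(m)}{\log m}\in[0,1].
\]
Suppose that $\gamma=0$. Then for each $n\ge2$ there is an $m$ with $\lambda(nm)\le2\lambda(m)$, since otherwise $\lambda(n^j)\ge2^j\lambda(1)$ for all $j$. By Step~1, $n$ consecutive sums of $m$ basis vectors then span $\ell^\infty_n$ with distortion at most $4$. This contradicts Lemma~\ref{lem:no-c0}. So $\gamma>0$, and we let $q=1/\gamma$.

\emph{Step 3: the eigenvectors.} Define operators on $E$ by $S_ne_t=\sum_{j<n}e_{(t+j)/n}$. Then $S_nS_m=S_{nm}$, $\|S_n\|\le n$, and $[S_nv]=[v]^{*n}$. We claim that there are unit vectors $v_k\in E$ with
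\begin{equation}\label{eq:eigen}
\|S_nv_k-n^\gamma v_k\|\to0\qquad\text{for every }n.
\end{equation}
Since $S_{nm}v-(nm)^\gamma v=S_n(S_mv-m^\gamma v)+m^\gamma(S_nv-n^\gamma v)$, it is enough to find a common approximate eigenvector for any given finite set of primes $p_1,\dots,p_g$.

Fix an irrational $t\in(0,1)$. For $\ib=(i_1,\dots,i_g)\in\omega^g$, let $f_\ib=m^{-\gamma}S_me_t$, where $m=\prod_jp_j^{i_j}$. These vectors have pairwise disjoint supports, and $p_j^{-\gamma}S_{p_j}$ acts on them by increasing $i_j$ by $1$. By the definition of $\gamma$, we have $\|f_\ib\|\le e^{o(k)}$ uniformly for $\ib\in[0,2k+1]^g$. Let $P=\prod_jp_j$. Since $\lambda(m)\le P\lambda(P^k)$ for $m\le P^{k+1}$, the upper limit defining $\gamma$ is attained along powers of $P$. So, writing $\kb=(k,\dots,k)$, we have $\|f_\kb\|\ge e^{-o(k)}$ along an infinite set of $k$.

For such a $k$ and a fixed $\theta\in(0,1)$, put
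\[
v=\sum_{\ib\in[0,2k]^g}\theta^{|i_1-k|+\dots+|i_g-k|}f_\ib .
\]
Then $\|v\|\ge\|f_\kb\|$. In $p_j^{-\gamma}S_{p_j}v-v$, the terms with $1\le i_j\le2k$ are together bounded pointwise by $(\theta^{-1}-1)|v|$. The other terms have $i_j=0$ or $i_j=2k+1$. There are $2(2k+1)^{g-1}$ of them, each of norm at most $\theta^ke^{o(k)}$. By \eqref{eq:unc},
\[
\|p_j^{-\gamma}S_{p_j}v-v\|\le\bigl(2(\theta^{-1}-1)+o(1)\bigr)\|v\|\qquad\text{as }k\to\infty.
\]
Taking $\theta$ close to $1$ and then $k$ large proves the claim.

\emph{Step 4: conclusion.} Let $\rho_k=[v_k]$. By \eqref{eq:eigen}, $\partial(\rho_k^{*n},n^\gamma\rho_k)\to0$ for every $n$. Since $\rho_k^{*m}*\rho_k^{*m'}=\rho_k^{*(m+m')}$, Lemma~\ref{lem:metric} gives
\[
\partial(m^\gamma\rho_k*m'^\gamma\rho_k,\ (m+m')^\gamma\rho_k)\to0.
\]
The positive multiples of the pairs $(m^\gamma,m'^\gamma)$ are dense in $[0,\infty)^2$. So, by Lemma~\ref{lem:metric} again, $\partial(a\rho_k*c\rho_k,\|(a,c)\|_q\rho_k)\to0$ for all $a,c\ge0$.

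Finally, choose $n_k\to\infty$ so slowly that $\max_{m\le n_k}\|S_mv_k-m^\gamma v_k\|$ is at most $1$ and tends to $0$. Put $\pi_k=n_k^{-\gamma}\rho_k$ and $\tau_k=\pi_k^{*n_k}$. Then $\|\pi_k^{*m}\|\le2(m/n_k)^\gamma$ for $1\le m\le n_k$, so $(\tau_k)$ is asymptotically stationary by Proposition~\ref{prop:flat}. Since $\partial(\tau_k,\rho_k)\to0$, it has the other required properties as well.
\end{proof}

We fix this value of $q$.

\begin{prop}\label{prop:split}
For every $\sigma\in\Cc$ there is an asymptotically stationary family $(\tau_k)$ in $\Cc$ such that
\begin{equation}\label{eq:split}
\lim_k\,(a\tau_k*c\tau_k)=\|(a,c)\|_q\,\sigma\qquad\text{for all }a,c\in\Rb.
\end{equation}
\end{prop}

\begin{proof}
Let $\Ec$ be the set of $\sigma\in\Cc$ for which such a family exists. By minimality of $\Cc$, it is enough to show that $\Ec$ is a cone. Note that \eqref{eq:split} with $(a,c)=(1,0)$ says that $\lim_k\tau_k=\sigma$.

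Clearly $\Ec$ is closed under scalar multiples. Suppose that $(\sigma_h)$ is a family in $\Ec$, and let $(\tau_{h,k})_k$ be a witness for $\sigma_h$. Discarding some indices, we may assume that $\|\tau_{h,k}\|\le\|\sigma_h\|+1$. Then $(\tau_{h,k})_{h,k}$, with the ultrafilter that computes $\lim_h\lim_k$, is a witness for $\lim_h\sigma_h$. So $\Ec$ is closed under limits.

Next let $(\tau_k)$ and $(\tau'_l)$ be witnesses for $\sigma$ and $\sigma'$. Put $\rho_{kl}=\tau_k*\tau'_l$, with the ultrafilter that computes $\lim_k\lim_l$. By Lemma~\ref{lem:calculus}(\ref{c:comm}), this family and the families $(a\tau_k*c\tau_k)$ are asymptotically stationary. Writing $t=\|(a,c)\|_q$ and using the two parts of that lemma in turn, we get
\begin{align*}
\lim_k\lim_l\,(a\rho_{kl}*c\rho_{kl})&=\lim_k\lim_l\,\bigl((a\tau_k*c\tau_k)*(a\tau'_l*c\tau'_l)\bigr)\\
&=t\sigma*t\sigma'=t(\sigma*\sigma').
\end{align*}
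So $\Ec$ is closed under convolution.

It remains to find a type of non-zero norm in $\Ec$. Take $(\tau_k)$ from Lemma~\ref{lem:eigen}, and put $\rho_k=\tau_k*(-\tau_k)$ and $\sigma=\lim_k\rho_k$. The sequence $(\rho_k)$ is asymptotically stationary, and $\|\sigma\|\ge1$ by Lemma~\ref{lem:cone}. Given $a,c\in\Rb$, let $t=\|(a,c)\|_q$ and $\chi_k=|a|\tau_k*|c|\tau_k$. The type $a\rho_k*c\rho_k$ is the convolution, in some order, of the four types $\pm|a|\tau_k$ and $\pm|c|\tau_k$. So by Lemma~\ref{lem:calculus}(\ref{c:comm}) it has the same limit as $\chi_k*(-\chi_k)$. Since $\partial(\chi_k,t\tau_k)\to0$, Lemma~\ref{lem:metric} shows that this limit is $\lim_kt\rho_k=t\sigma$. Thus $\sigma\in\Ec$.
\end{proof}

\subsection{Finding the subspace}

\begin{thm}\label{thm:main}
Let $T$ be a simple Banach theory in a countable language, let $M$ be a separable model of $T$, and let $Y$ be an infinite-dimensional subspace of the Banach space of $M$. Then there are $q\in[1,\infty)$, a stationary type $p(x)\in S(M)$ of norm $1$, and a sequence $(x_n)_{n\ge1}$ in $Y$ such that for every $M$-formula $\varphi(x)$,
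\[
\lim_{m\to\infty}\ \sup\Bigl\{\Bigl|\varphi\Bigl(\sum_{i=m}^na_ix_i\Bigr)-\varphi(p)\Bigr| : n\ge m,\ \sum_{i=m}^n|a_i|^q=1\Bigr\}=0.
\]
\end{thm}

\begin{proof}
Let $\varphi_1,\varphi_2,\dots$ be $M$-formulas that are uniformly dense among the $M$-formulas on each ball, with $\varphi_1(x)=\|x\|$. Choose $\sigma_0\in\Cc$ of norm $1$. We construct $x_n\in Y$ and $\sigma_n\in\Cc$ for $n\ge1$ such that
\begin{equation}\label{eq:step}
|\varphi_j(y+ax_n+c\sigma_n)-\varphi_j(y+\|(a,c)\|_q\sigma_{n-1})|\le2^{-n-1}
\end{equation}
whenever $j\le n$, $a,c\in[-1,1]$, and $y$ lies in the set $K_n=\{\sum_{i<n}a_ix_i:|a_i|\le1\}$.

Suppose that the earlier terms have been chosen, and let $(\tau_k)$ be the family that Proposition~\ref{prop:split} gives for $\sigma_{n-1}$. The functions $(y,a,c)\mapsto\varphi_j(y+a\tau_k*c\tau_k)$ are equicontinuous on the compact set $K_n\times[-1,1]^2$. They converge pointwise to $\varphi_j(y+\|(a,c)\|_q\sigma_{n-1})$, and therefore uniformly. Let $\sigma_n$ be a $\tau_k$ for which the error is at most $2^{-n-2}$ for all $j\le n$. By the definition of convolution,
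\[
\varphi_j(y+a\sigma_n*c\sigma_n)=\lim_{y'\to\sigma_n}\varphi_j(y+ay'+c\sigma_n).
\]
This convergence is uniform for the same reason. So some $x_n\in Y$ satisfies \eqref{eq:step}.

Taking $y=0$ and $(a,c)=(0,1)$ in \eqref{eq:step} shows that the types $\sigma_n|M$ converge to a type $p$ with $\frac12\le\|p\|\le\frac32$. Now let $j\le m\le n$ and $\sum_{i=m}^n|a_i|^q=1$. For $m-1\le l\le n$, put
\[
g_l=\varphi_j\Bigl(\sum_{i=m}^la_ix_i+\Bigl(\sum_{i=l+1}^n|a_i|^q\Bigr)^{1/q}\sigma_l\Bigr).
\]
Then $g_{m-1}=\varphi_j(\sigma_{m-1})$ and $g_n=\varphi_j(\sum_{i=m}^na_ix_i)$, and $|g_l-g_{l-1}|\le2^{-l-1}$ by \eqref{eq:step}. Hence $|g_n-g_{m-1}|\le2^{-m}$. The case $j=1$ shows that all of these linear combinations lie in one ball, so the displayed limit in the statement holds for every $\varphi$. Dividing the $x_n$ by $\|p\|$, we may assume that $\|p\|=1$.

It remains to show that $p$ is stationary. Let $\sigma\in\Sc$ be the limit of $(x_n)$ along a non-principal ultrafilter. By what we have proved, $\sigma^{*m}|M=m^{1/q}p$ for every $m$. So the types $\pi_n=n^{-1/q}\sigma$ satisfy $\|\pi_n^{*m}\|=(m/n)^{1/q}$, and every $\pi_n^{*n}$ restricts to $p$. By Proposition~\ref{prop:flat}, $\Delta_\varphi(\sigma)=0$ for every $\varphi$.
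\end{proof}

\begin{cor}\label{cor:main}
Let $X$ be the Banach space of any model of a simple Banach theory, let $Y\subseteq X$ be a closed infinite-dimensional subspace, and let $\varphi(x)$ be a formula with parameters in the model. There is a $q\in[1,\infty)$ such that, for every $\e>0$, $Y$ has a subspace that is $(1+\e)$-isomorphic to $\ell^q$ and on whose unit sphere $\varphi$ varies by at most $\e$. In particular, every formula is oscillation stable on $X$.
\end{cor}

\begin{proof}
We may assume that $Y$ is separable. Pass to a countable reduct in which $\varphi$ is still a formula, and then to a separable elementary submodel containing $Y$ and the parameters. Apply Theorem~\ref{thm:main} to the formulas $\|x\|$ and $\varphi(x)$. For large $m$, the closed span of $(x_n)_{n\ge m}$ is as required, because $\varphi$ is uniformly continuous on bounded sets.
\end{proof}

Thus no Banach space that contains an isomorphic copy of Tsirelson's space is interpretable in a simple theory. Likewise, no expansion of $\ell^2$ in which a distorting norm is definable has a simple theory.

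\section{A strictly simple Banach space}\label{sec:example}

Following \cite{Simple}, a type is \emph{crisp} if the metric takes only the values $0$ and $1$ on its realizations. A theory with no non-algebraic crisp types in imaginary sorts interprets no infinite discrete structure, even with parameters. We use two results from that paper.

\begin{fact}[{\cite[Prop.~1.3 and Thm.~1.5]{Simple}}]\label{fact:crisp}
A theory has a non-algebraic crisp imaginary type if and only if, over some parameters, there are a type in at most countably many real variables and a formula that defines a $\{0,1\}$-valued equivalence relation with infinitely many classes on its realizations. In that case the type can be taken to be in a single variable.
\end{fact}

An \emph{$\Rb$-forest} is a complete metric space, with infinite distances allowed, in which each class of points at finite distance from one another is an $\Rb$-tree.

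\begin{fact}[{\cite[Sec.~2]{Simple}}]\label{fact:forest}
The theory of $\Rb$-forests with a $[0,1]$-valued predicate $R(x,y)$ that is $1$-Lipschitz in each variable has a complete model companion $\RFR^\ast$. This theory is simple and has no non-algebraic crisp imaginary types.
\end{fact}

\subsection{Hilbert envelopes}

Let $U$ be a metric structure with theory $T_0$, and let $k(x,y)$ be a formula that is a positive semidefinite kernel with $k(x,x)=1$. There are a Hilbert space $H_U$ and a map $\iota:U\to H_U$, whose image has dense span, such that $\langle\iota x,\iota y\rangle=k(x,y)$. This is a piecewise interpretable Hilbert space in the sense of Chevalier and Hrushovski \cite{CH}. We need to make its balls into sorts.

\begin{defn}
The \emph{Hilbert envelope} of $(U,k)$ is the structure consisting of $U$, the Hilbert space $H=H_U\oplus\ell^2$, and the map $\iota$. We write $T_0^H$ for its theory.
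\end{defn}

Let $(\Ub,\Hb)$ be a monster model of $T_0^H$, chosen so that $\Ub$ is a monster model of $T_0$. Let $\Kb$ be the orthogonal complement of $\iota(\Ub)$ in $\Hb$. For an elementary submodel $N=(U_N,H_N)$, let $K_N=H_N\cap\Kb$.

\begin{lem}\label{lem:envelope}\
\begin{enumerate}
\item\label{e:dcl} Every $v\in\Hb$ lies in the definable closure of a countable subset of $\Ub$ and an element of $\Kb$. If $N$ is a model, then $N\subseteq\dcl(U_NK_N)$.
\item\label{e:types} If $\ubar$ and $\wbar$ are small tuples from $\Ub$ and $\Kb$, then $\tp(\ubar\wbar)$ is determined by the $T_0$-type of $\ubar$ and the inner products of the entries of $\wbar$.
\end{enumerate}
\end{lem}

\begin{proof}
Every vector is the sum of an element of $\Kb$ and a limit of linear combinations of vectors $\iota u$. If $v\in H_N$ is orthogonal to $\iota(U_N)$, then $\sup_u|\langle v,\iota u\rangle|=0$ holds in $N$ and hence in the monster, so $v\in K_N$. This gives (\ref{e:dcl}).

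Because of the summand $\ell^2$, the conditions $\|v\|=1$ and $\sup_u|\langle v,\iota u\rangle|=0$ are consistent with $v$ being orthogonal to any given small set. So the dimension of $\Kb$ is not small, and any map between small subsets of $\Kb$ that preserves inner products extends to an orthogonal transformation of $\Kb$. An automorphism of $\Ub$ and an orthogonal transformation of $\Kb$ together induce an automorphism of $(\Ub,\Hb)$. This gives (\ref{e:types}).
\end{proof}

\begin{prop}\label{prop:env-simple}
If $T_0$ is simple, then so is $T_0^H$.
\end{prop}

\begin{proof}
We use the criterion in Fact~\ref{fact:simple}. Let $N$ be a model and $a$ a finite tuple. Choose countable tuples $\ubar$ from $\Ub$ and $\wbar$ from $\Kb$ with $a\in\dcl(\ubar\wbar)$. Choose $C_0\subseteq U_N$ of size at most $|T_0|$ such that the $T_0$-type of $\ubar$ over $U_N$ does not divide over $C_0$. Let $C_1$ consist of the orthogonal projections of the entries of $\wbar$ to $K_N$. We claim that $\tp(a/N)$ does not divide over $C=C_0C_1$.

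Let $(N^i)_{i<\omega}$ be a $C$-indiscernible sequence with $N^0=N$. There is a $\ubar'$ such that $\ubar'U_{N^i}$ and $\ubar U_N$ have the same $T_0$-type for all $i$. Obtain $\wbar'$ from $\wbar$ by keeping the projections to $K_N$ and moving the remaining components, preserving their inner products, to vectors of $\Kb$ orthogonal to every $K_{N^i}$. By Lemma~\ref{lem:envelope}, $\ubar'\wbar'N^i\equiv\ubar\wbar N$ for all $i$. The automorphisms witnessing this all send $a$ to the same tuple $a'$, since $a\in\dcl(\ubar\wbar)$. So $a'N^i\equiv aN$ for all $i$, as required.
\end{proof}

\begin{prop}\label{prop:env-crisp}
Suppose that $T_0$ has no non-algebraic crisp imaginary types. Then no $T_0^H$-formula with parameters defines a $\{0,1\}$-valued equivalence relation with infinitely many classes on a bounded type-definable subset of $\Hb$.
\end{prop}

\begin{proof}
Suppose that $E$ is such a formula, and let $N$ be a model containing all of the parameters involved. By compactness the number of classes is unbounded, so some complete type $\tp(a/N)$ meets infinitely many of them. Write
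\[
a=w+\lim_{n\to\infty}\sum_{i\le n}c_{n,i}\,\iota u_i,
\]
where $w\in\Kb$, $\ubar=(u_i)_{i<\omega}$ is a tuple from $\Ub$, and the $c_{n,i}$ are real.

Let $p_0$ be the $T_0$-type of $\ubar$ over $U_N$. Let $W$ be the set of vectors in $\Kb$ with the same norm and the same projection to $K_N$ as $w$. For $\ubar'\models p_0$ and $w'\in W$, the same expression defines a vector $F(\ubar',w')$, and the rate of convergence does not depend on $\ubar'$. By Lemma~\ref{lem:envelope}, the vectors $F(\ubar',w')$ are exactly the realizations of $\tp(a/N)$.

The set $W$ is a point or a sphere in an infinite-dimensional Hilbert space, so it is connected. Hence the $E$-class of $F(\ubar',w')$ does not depend on $w'$. It follows that
\[
E'(\ubar',\ubar'')=E(F(\ubar',w),F(\ubar'',w))
\]
is a $\{0,1\}$-valued equivalence relation with infinitely many classes on the realizations of $p_0$. It is a continuous function of $\tp(\ubar'\ubar''/Nw)$. By Lemma~\ref{lem:envelope} and compactness, it is therefore a continuous function of the $T_0$-type of $\ubar'\ubar''$ over $U_N$. By the Tietze extension theorem it agrees on realizations of $p_0$ with a $T_0$-formula over $U_N$. This contradicts Fact~\ref{fact:crisp}.
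\end{proof}

\subsection{The norm}

\begin{thm}\label{thm:example}
For every $\e>0$ there is a norm $\tn{\cdot}$ on $\ell^2$, with $\|v\|\le\tn{v}\le(1+2\e)\|v\|$, such that the theory of $(\ell^2,\tn{\cdot})$ in the pure language of Banach spaces is simple, is unstable, and has no non-algebraic crisp imaginary types.
\end{thm}

\begin{proof}
Consider points $a_i$ and $b_i$, for $i<\omega$, at pairwise infinite distance. Set $R(a_i,b_j)=1$ for $i<j$ and $R=0$ on all other pairs. By Fact~\ref{fact:forest}, this structure embeds in a separable model $U$ of $\RFR^\ast$.

Let $k(x,y)=e^{-d(x,y)}$. A finite subset of an $\Rb$-tree embeds isometrically in some $\ell^1_n$, the kernel $e^{-|s-t|}$ on $\Rb$ is positive semidefinite, and products of such kernels are positive semidefinite. So $k$ is positive semidefinite on each tree of $U$, and it vanishes between different trees. Let $H\cong\ell^2$ be the Hilbert space of the envelope of $(U,k)$, and put
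\[
\tn{v}=\|v\|+\e\,\nu(v),\qquad\text{where}\quad\nu(v)=\sup_{x,y\in U}R(x,y)\,|\langle v,\iota x+\iota y\rangle|.
\]
This is a norm satisfying the stated inequalities, and it is a formula of the envelope. Its unit ball is the image of the Hilbert unit ball under the definable map $v\mapsto v/\max(1,\tn{v})$. So every formula of the Banach space $X=(H,\tn{\cdot})$ is a formula of the envelope. By Fact~\ref{fact:forest} and Proposition~\ref{prop:env-simple}, the theory of $X$ is simple. By Fact~\ref{fact:crisp} and Proposition~\ref{prop:env-crisp}, it has no non-algebraic crisp imaginary types.

To see that it is unstable, let $v=\iota a_i+\iota b_j$, so that $\|v\|=\sqrt2$. If $i<j$, then taking $(x,y)=(a_i,b_j)$ shows that $\nu(v)\ge2$.

Suppose instead that $i\ge j$, so that $R$ vanishes on $\{a_i,b_j\}^2$. Given $x,y\in U$, let $s$ and $t$ be their distances to $\{a_i,b_j\}$. Then $R(x,y)\le\min(1,s+t)$. Since $a_i$ and $b_j$ lie in different trees,
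\[
\langle v,\iota x+\iota y\rangle=e^{-s}+e^{-t}\le1+e^{-(s+t)}.
\]
The function $\min(1,u)(1+e^{-u})$ is at most $1+e^{-1}$ on $[0,\infty]$, so $\nu(v)\le1+e^{-1}<2$. Thus $\tn{x+y}$ has the order property on the sequences $(\iota a_i)$ and $(\iota b_j)$.
\end{proof}

The norm in this example fails the double limit condition in $X$ itself, so the theorem of Krivine and Maurey does not apply to it, while Corollary~\ref{cor:main} does. If one only wants a strictly simple Banach space, Facts~\ref{fact:crisp} and~\ref{fact:forest} are not needed: the proofs of simplicity and instability also work with $U$ the random graph, viewed as an $\Rb$-forest in which all non-zero distances are infinite.

\section{Beyond simplicity}\label{sec:beyond}

The usual next step after simplicity is NSOP$_1$. Corollary~\ref{cor:main} does not extend that far.

\begin{prop}
There is a model of an NSOP$_1$ expansion of the theory of Hilbert spaces in which some formula is not oscillation stable.
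\end{prop}

\begin{proof}
By \cite{OS} there are closed subsets $A$ and $B$ of the unit sphere of $\ell^2$, at positive distance from each other, each of which comes arbitrarily close to the unit sphere of every infinite-dimensional subspace. So $\min(1,d(x,A))$ is not oscillation stable on $\ell^2$. By \cite{BHV}, the theory of Hilbert spaces with a predicate for the truncated distance to a closed set has a model companion, and this model companion is NSOP$_1$. Embed $(\ell^2,\min(1,d(x,A)))$ in one of its models. The predicate fails to be oscillation stable on the image of $\ell^2$.
\end{proof}

The space in this proof still contains $\ell^2$, and we do not know how much is needed for that weaker conclusion.

\begin{quest}
Does every infinite-dimensional Banach space whose theory does not have the strict order property contain a copy of some $\ell^q$?
\end{quest}

Our examples are isomorphic to Hilbert space. They show that Corollary~\ref{cor:main} goes beyond the stable case isometrically, but we do not know whether it does so up to isomorphism.

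\begin{quest}
Does every separable Banach space with a simple theory have an equivalent norm that is stable in the sense of Krivine and Maurey?
\end{quest}

\end{document}
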